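\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\begin{document}
\title{A Short Derivation of the Anti-Symmetric GUE Minor Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\small{\sc Abstract.}
Forrester and Nordenstam, and independently Defosseux, found the joint
probability density function (PDF) for the eigenvalues of the successive
minors of an anti-symmetric GUE matrix, and showed that the correlations
are determinantal with a kernel built from Hermite polynomials. We give a
short proof of both statements, starting from the matrix entries. The PDF
comes from one change of variables, common to even and odd sizes, whose
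Jacobian is fixed by a degree count. The correlations come from
repeating the elementary calculation of the volume of the interlacing
polytope, with finitely many point masses added to Lebesgue measure.
No virtual particles, $L$-ensembles, discretisation or operator
determinants are needed.
\end{quote}

\section{Introduction}
The eigenvalues of the nested minors of a Hermitian matrix interlace.
For the Gaussian unitary ensemble (GUE) they are, given the spectrum of
the whole matrix, uniformly distributed subject to this constraint
\cite{Ba01}, and they form a determinantal process which also occurs in
random tilings \cite{JN06}. The analogous process for anti-symmetric
matrices was studied by Forrester and Nordenstam \cite{FN09}, who were led
to it by tilings of a half hexagon, and by Defosseux \cite{De10}. It has
since appeared in the exclusion process with a wall \cite{BFS09}.

To define it, let $g_{jk}$ $(1\le j<k)$ be independent real variables with
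PDF $\pi^{-1/2}e^{-g^2}$, and let $M$ be the infinite matrix with
$M_{jk}=-M_{kj}=ig_{jk}$ and zero diagonal. Its top left $s\times s$ block
$M_s$ has PDF proportional to $e^{-\Tr M_s^2/2}$. The process has a point
at $(s,x)$, said to be of species $s$, whenever $x$ is a positive
eigenvalue of $M_s$. The main result of \cite{FN09} (theorem 3.3 and
proposition 4.3 in the arXiv version) consists of the joint PDF of these
points and the formula
\begin{equation}\label{eq:rho}
\rho_{(r)}(z_1,\dots,z_r)=\det[K^{\rm aGUEm}(z_i,z_j)]_{i,j=1,\dots,r}
\end{equation}
for their correlations, where, with $H_j$ the Hermite polynomials,
\begin{equation}\label{eq:series}
K^{\rm aGUEm}((s,x),(t,y))=\frac{2e^{-(x^2+y^2)/2}}{\sqrt\pi}\times
\begin{cases}
\displaystyle\phantom{-}\sum_{l=1}^{\lfloor t/2\rfloor}
\frac{H_{s-2l}(x)H_{t-2l}(y)}{2^{t-2l}(t-2l)!},& s\ge t,\\[3ex]
\displaystyle-\sum_{l=-\infty}^{0}
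\frac{H_{s-2l}(x)H_{t-2l}(y)}{2^{t-2l}(t-2l)!},& s<t.
\end{cases}
\end{equation}

In \cite{FN09} the PDF is obtained by bordering the matrix, with one lemma
for each parity and a Jacobian evaluated by Cauchy's double alternant. In
\cite{De10}, which treats more general ensembles, it is a semi-classical
limit of branching rules. The longer part of the argument in \cite{FN09}
is the passage from the PDF to \eqref{eq:rho}, the obstacle being that the
number of particles varies with the species. Two methods are given there.
The first, following \cite{BR05,BFPS07,BF08}, adds virtual particles so as
to write the interlacing as a product of determinants, discretises the
half line, identifies a conditional $L$-ensemble, inverts a block matrix
under a triangularity hypothesis, and returns to the continuum. The second,
following \cite{NF98}, pads these determinants to a common size, expands
their entries in infinite series, assembles them into one large
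determinant and integrates out the particles one at a time. The
correlations in \cite{De10} rest on a criterion of the first kind, and
such variants of the Eynard--Mehta theorem remain the usual tool for
interlacing systems (see e.g.~\cite{As22,Hi26}).

Our purpose is to reach the same result without these constructions. In
section 2 we border the matrix but diagonalise the real symmetric matrix
$M_s^2$. Both parities then give the same change of variables, and its
Jacobian can be read off from its degree. The PDF is stated in
theorem~\ref{thm:pdf}. In section 3 we observe that the interlacing
polytope has a determinantal volume even when Lebesgue measure is given
atoms at $z_1,\dots,z_r$. The entries of the determinant are Hermite
polynomials plus one truncated power for each atom, and each new particle
enters simply as a constant of integration. Orthogonality and a one line
factorisation of an $r\times r$ matrix then give the correlations, in
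theorem~\ref{thm:kernel} and corollary~\ref{cor:series}. The tiling limit
and the scaling limits in \cite{FN09} are separate results and are not
treated here.

\smallskip
\noindent{\it Note:}
Several of the ingredients are borrowed. Bordering is the method of
\cite{Ba01,FR05,FN09}, and the change of variables in
lemma~\ref{lem:jac} is that of Dixon and Anderson \cite{Di05,An91}.
Integrating a determinant between interlacing limits is the standard way
to find the volume of the polytope (compare \cite[lemma 2.6]{FN09}), and
determinants of splines arise for such polytopes in \cite{Ol13}. The use
of point masses to generate correlations is due to Tracy and Widom
\cite{TW98}, and the factorisation \eqref{eq:factor} is a finite
dimensional form of the last step in their proof of the Eynard--Mehta
theorem for a fixed number of particles \cite[section II]{TW04}. What is
added here is chiefly the family \eqref{eq:u} and lemma~\ref{lem:vol},
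which let these devices act directly on a growing number of particles.

\section{The joint eigenvalue PDF}
Write $\Delta(a)=\prod_{i<j}(a_i-a_j)$ and $x^2=(x_1^2,x_2^2,\dots)$.
Empty products and determinants equal $1$. We begin with the change of
variables.

\begin{lemma}\label{lem:jac}
Fix real numbers $a_1>\dots>a_k$. The identity
\begin{equation}\label{eq:rational}
\prod_{i=1}^k\frac{w-b_i}{w-a_i}=1-\sum_{i=1}^k\frac{q_i}{w-a_i}
\end{equation}
of rational functions of $w$ defines a bijection $b\mapsto q$ from the
region $b_1>a_1>b_2>\dots>b_k>a_k$ onto $(0,\infty)^k$. It satisfies
\begin{equation}\label{eq:q}
q_i=\frac{\prod_{j}(b_j-a_i)}{\prod_{j\ne i}(a_j-a_i)},\qquad
\sum_i q_i=\sum_i(b_i-a_i),\qquad
\det\Big[\frac{\partial q_i}{\partial b_j}\Big]=\frac{\Delta(b)}{\Delta(a)}.
\end{equation}
\end{lemma}
\begin{proof}
The first two formulas come from the residues at $a_i$ and at infinity.
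The first shows that $q_i>0$ on the stated region. Conversely, if all
$q_i>0$, the right side of \eqref{eq:rational} changes sign on each of
$(a_k,a_{k-1}),\dots,(a_2,a_1),(a_1,\infty)$, which locates its $k$ zeros.

Each $q_i$ is symmetric in $b$ and affine in each $b_j$. So the Jacobian
is an alternating polynomial in $b$, and its degree in $b_j$ is at most
$k-1$ because column $j$ does not contain $b_j$. It is therefore a
constant multiple of $\Delta(b)$. At $b=a$ the Jacobian matrix is the
identity, which gives the constant.
\end{proof}

Let $\lambda^{(s)}$ be the list of positive eigenvalues of $M_s$ in
decreasing order. For lists $x$ and $y$ of $\lfloor s/2\rfloor$ and
$\lfloor(s+1)/2\rfloor$ positive numbers, write
\[
x\prec y\quad\text{if}\quad y_1>x_1\ge y_2>x_2\ge\cdots.
\]
The treatment of ties has no effect on a PDF, and is chosen to suit
section 3. Let $\epsilon_s$ be $0$ for $s$ even and $1$ for $s$ odd, and put
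\[
D_s(x)=\Delta(x^2)\prod_{i=1}^{\lfloor s/2\rfloor}x_i^{\epsilon_s}e^{-x_i^2}.
\]

\begin{thm}\label{thm:pdf}
Almost surely each $M_s$ has $\lfloor s/2\rfloor$ distinct positive
eigenvalues. With $m=\lfloor n/2\rfloor$, the joint PDF of
$\lambda^{(1)},\dots,\lambda^{(n)}$ is
\begin{equation}\label{eq:pdf}
p_n=2^{m(n-m)}\pi^{-m/2}\,D_n(\lambda^{(n)})\,
\mathbf 1\{\lambda^{(1)}\prec\dots\prec\lambda^{(n)}\}.
\end{equation}
\end{thm}
\begin{proof}
The case $n=1$ is trivial. For the inductive step condition on $M_s$, and
write $x=\lambda^{(s)}$ and $k=\lfloor(s+1)/2\rfloor$. The spectrum of an
anti-symmetric matrix is symmetric about the origin. Hence the real
symmetric matrix $M_s^2$ has $k$ distinct eigenvalues $a_1>\dots>a_k$,
namely the double eigenvalues $x_i^2$ and, for $s$ odd, the simple
eigenvalue $a_k=0$. Likewise the eigenvalues of $M_{s+1}$ are $\pm y_i$,
with $y_1\ge\dots\ge y_k\ge0$, and an extra $0$ for $s$ even.

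Let $g=(g_{1,s+1},\dots,g_{s,s+1})^T$. For either parity the Schur
complement formula gives
\[
\zeta\prod_{i=1}^k\frac{\zeta^2-y_i^2}{\zeta^2-a_i}
=\frac{\det(\zeta-M_{s+1})}{\det(\zeta-M_s)}
=\zeta-g^T(\zeta+M_s)(\zeta^2-M_s^2)^{-1}g
=\zeta\big(1-g^T(\zeta^2-M_s^2)^{-1}g\big),
\]
the last step because $M_s(\zeta^2-M_s^2)^{-1}$ is anti-symmetric. This is
\eqref{eq:rational} with $w=\zeta^2$, $b=y^2$, and $q_i$ the squared length
of the projection of $g$ on the $a_i$-eigenspace of $M_s^2$. The Gaussian
vector $g$ is rotation invariant and independent of $M_s$. So the $q_i$ are
independent, with PDF $e^{-q}$ for a double eigenvalue and
$(\pi q)^{-1/2}e^{-q}$ for the simple one. By lemma~\ref{lem:jac} the $y_i$
are almost surely positive and distinct, with conditional PDF
\[
(\pi q_k)^{-\epsilon_s/2}\,\frac{\Delta(y^2)}{\Delta(a)}
\prod_{i=1}^k2y_ie^{a_i-y_i^2}
=2^k\pi^{-\epsilon_s/2}\,\frac{D_{s+1}(y)}{D_s(x)}
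\qquad\text{on } x\prec y.
\]
For $s$ even this equality holds because $a=x^2$. For $s$ odd it holds
because $\Delta(a)=\Delta(x^2)\prod x_i^2$ and, by \eqref{eq:q},
$q_k=\prod y_i^2/\prod x_i^2$. The product over $s=1,\dots,n-1$ telescopes
to \eqref{eq:pdf}, since $\sum_{t\le n}\lfloor t/2\rfloor=m(n-m)$.
\end{proof}

This is the PDF of \cite[corollary 2.11]{FN09}, where the indicator is
written as a product of determinants. (The constant $Z_n/W_n$ there agrees
with ours when $W_n$ is formed from the squared norms of the monic Hermite
polynomials.)

\section{The correlation kernel}
\subsection{Hermite functions}
Let $N_j=\int_0^\infty H_j(x)^2e^{-x^2}\,dx=\sqrt\pi\,2^{j-1}j!$, and define
\begin{align*}
\phi_j(x)&=H_j(x)/N_j,&\psi_j(x)&=e^{-x^2}H_j(x)&&(j\ge0),\\
\phi_j(x)&=0,&\psi_j(x)&=\int_x^\infty\frac{(y-x)^{-j-1}}{(-j-1)!}e^{-y^2}\,dy&&(j<0).
\end{align*}
From $H_j'=2jH_{j-1}$ and the Rodrigues formula we have, for every integer $j$,
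\begin{equation}\label{eq:ladder}
\phi_{j+1}(y)=\phi_{j+1}(0)+\int_0^y\phi_j(x)\,dx,\qquad
\psi_{j-1}(x)=\int_x^\infty\psi_j(y)\,dy.
\end{equation}
As $H_j$ has the parity of $j$, we have $\phi_j(0)=0$ for $j$ odd, and
\begin{equation}\label{eq:orth}
\int_0^\infty\phi_j(y)\psi_k(y)\,dy=\delta_{jk}
\qquad(j,k\ge0,\ j\equiv k\bmod 2).
\end{equation}
Introduce also the kernel of repeated integration,
\[
V((s,x),(t,y))=
\begin{cases}
\dfrac{(y-x)^{t-s-1}}{(t-s-1)!},& s<t\text{ and }x<y,\\[1.5ex]
0,&\text{otherwise}.
\end{cases}
\]
Iterating the second formula in \eqref{eq:ladder} shows that, for every
integer $l$,
\begin{equation}\label{eq:Vpsi}
\int_0^\infty V((s,x),(t,y))\,\psi_{t-2l}(y)\,dy=\psi_{s-2l}(x)\qquad(s<t).
\end{equation}
Finally, $H_j$ has leading coefficient $2^j$, so row operations and the
Vandermonde identity give
$\det[\psi_{n-2k}(y_i)]_{k,i=1,\dots,m}=2^{m(n-m-1)}D_n(y)$. Since $\phi_0$
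is the constant $2/\sqrt\pi$, the PDF \eqref{eq:pdf} reads
\begin{equation}\label{eq:pdf2}
p_n=\phi_0^m\det[\psi_{n-2k}(\lambda_i^{(n)})]_{k,i=1,\dots,m}\,
\mathbf 1\{\lambda^{(1)}\prec\dots\prec\lambda^{(n)}\}.
\end{equation}

\subsection{Interlacing with point masses}
Fix points $z_j=(s_j,\xi_j)$ with $\xi_j>0$, and weights $c_j\ge0$
$(j=1,\dots,r)$. To species $s$ attach the measure
\[
\mu_s(dx)=dx+\sum_{j:\,s_j=s}c_j\,\delta_{\xi_j}(dx)
\]
on $(0,\infty)$, and write $d\mu_s(x)=\prod_i\mu_s(dx_i)$ when $x$ is a
list. For $l\ge1$ define
\begin{equation}\label{eq:u}
u_l(t,y)=\phi_{t-2l}(y)+\sum_{j=1}^r u_l(z_j)\,c_j\,V(z_j,(t,y)).
\end{equation}
Only the terms with $s_j<t$ contribute, so this is a recursion in
$t=1,2,\dots$. It shows that $u_l(t,\cdot)$ is a piecewise polynomial,
equal to $0$ for $t<2l$ and to the constant $\phi_0$ for $t=2l$.

\begin{lemma}\label{lem:vol}
For $m=\lfloor t/2\rfloor$ and $y_1>\dots>y_m>0$,
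\[
\det[u_l(t,y_i)]_{l,i=1,\dots,m}
=\phi_0^m\int_{\lambda^{(1)}\prec\dots\prec\lambda^{(t-1)}\prec y}\
\prod_{s=1}^{t-1}d\mu_s(\lambda^{(s)}).
\]
\end{lemma}
\begin{proof}
Call the determinant $F_t(y)$. Both sides equal $1$ for $t=1$, so let
$t=s+1$. Substituting \eqref{eq:ladder} and
\[
V(z_j,(s+1,y))=\int_0^yV(z_j,(s,x))\,dx+\mathbf 1\{s_j=s,\ \xi_j<y\}
\]
in \eqref{eq:u} gives
\[
u_l(s+1,y)=\phi_{s+1-2l}(0)+\int_{(0,y)}u_l(s,x)\,\mu_s(dx).
\]
In $F_{s+1}(y)$, subtract column $i+1$ from column $i$ for $i=1,\dots,m-1$
in turn. The entries of column $i<m$ become
$\int_{[y_{i+1},y_i)}u_l(s,x)\,\mu_s(dx)$. If $s$ is even then
$\phi_{s+1-2l}(0)=0$, so the last column is an integral of the same kind,
over $(0,y_m)$. If $s$ is odd then $s+1=2m$, so the last row was constant
and has become $(0,\dots,0,\phi_0)$, and we expand along it. In both cases
multilinearity in the columns gives
\[
F_{s+1}(y)=\phi_0^{\epsilon_s}\int_{x\prec y}F_s(x)\,d\mu_s(x),
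\]
and the lemma follows by induction.
\end{proof}

\begin{thm}\label{thm:kernel}
The anti-symmetric GUE minor process has correlation functions
$\rho_{(r)}(z_1,\dots,z_r)=\det[K(z_i,z_j)]_{i,j=1,\dots,r}$, where
\begin{equation}\label{eq:K}
K((s,x),(t,y))=-V((s,x),(t,y))
+\sum_{l=1}^{\lfloor t/2\rfloor}\psi_{s-2l}(x)\,\phi_{t-2l}(y).
\end{equation}
\end{thm}
\begin{proof}
Take $n>\max_j s_j$ and $m=\lfloor n/2\rfloor$. By definition,
$\rho_{(r)}(z_1,\dots,z_r)$ is obtained from $p_n$ by placing $r$ distinct
particles, of species $s_1,\dots,s_r$, at $\xi_1,\dots,\xi_r$, integrating
over the others, and summing over the choice of the particles. It is
therefore the coefficient of $c_1\cdots c_r$ in the polynomial
\[
Z(c)=\int p_n\prod_{s=1}^n d\mu_s(\lambda^{(s)}).
\]
Insert \eqref{eq:pdf2} and integrate over the species below $n$ by
lemma~\ref{lem:vol}. As $\mu_n$ is Lebesgue measure, Andr\'eief's identity
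(the integral form of the Cauchy--Binet formula) gives
\begin{align*}
Z(c)&=\int_{y_1>\dots>y_m>0}\det[u_l(n,y_i)]\,\det[\psi_{n-2k}(y_i)]\,dy
=\det\Big[\int_0^\infty u_l(n,y)\,\psi_{n-2k}(y)\,dy\Big]\\
&=\det\Big[\delta_{lk}+\sum_{j=1}^r u_l(z_j)\,c_j\,
\psi_{s_j-2k}(\xi_j)\Big]_{l,k=1,\dots,m},
\end{align*}
the last step by \eqref{eq:u}, \eqref{eq:orth} and \eqref{eq:Vpsi}. All the
integrals converge absolutely because of the Gaussian factor.

With $i,j=1,\dots,r$ and $l=1,\dots,m$, define the matrices
\[
U_{lj}=u_l(z_j),\quad \Phi_{lj}=\phi_{s_j-2l}(\xi_j),\quad
\Psi_{il}=\psi_{s_i-2l}(\xi_i),\quad \mathsf V_{ij}=V(z_i,z_j),\quad
C=\diag(c_j).
\]
We have just shown that $Z(c)=\det(I+UC\Psi)$. Also \eqref{eq:u} says that
$\Phi=U(I-C\mathsf V)$. Since $\phi_j=0$ for $j<0$, \eqref{eq:K} says that
$\mathsf K:=[K(z_i,z_j)]$ equals $\Psi\Phi-\mathsf V$. Hence
\begin{equation}\label{eq:factor}
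I+C\mathsf K=(I+C\Psi U)(I-C\mathsf V).
\end{equation}
When the points are ordered by species, $\mathsf V$ is strictly upper
triangular, so the second factor has determinant $1$. The first has
determinant $Z(c)$, because $\det(I+AB)=\det(I+BA)$. Thus
$Z(c)=\det(I+C\mathsf K)$, in which the coefficient of $c_1\cdots c_r$ is
$\det\mathsf K$.
\end{proof}

\subsection{The series form}
The kernel \eqref{eq:K} is that of \cite[proposition 4.3]{FN09}. As in that
paper, it is put in the form \eqref{eq:series} by expanding $V$. We use the
classical expansion theorem \cite[section 4.15]{Le72}: if $f$ is piecewise
smooth on every bounded interval and
$\int_{\mathbb R}f(y)^2e^{-y^2}\,dy<\infty$, then the Hermite series of $f$
converges to $f$ at each point of continuity.

\begin{cor}\label{cor:series}
Let $x,y>0$, with $x\ne y$ if $t=s+1$. Then
\[
K^{\rm aGUEm}((s,x),(t,y))=e^{(x^2-y^2)/2}\,K((s,x),(t,y)).
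\]
Consequently the correlations are given by \eqref{eq:rho}.
\end{cor}
\begin{proof}
For $s\ge t$ we have $V=0$ and all the indices in \eqref{eq:K} are
non-negative, so the identity is immediate. For $s<t$, extend
$y\mapsto V((s,x),(t,y))$ to $\mathbb R$ with the parity of $t$. This is a
piecewise polynomial, continuous except at $\pm x$ when $t=s+1$. Its
Hermite coefficients are given by \eqref{eq:Vpsi}, and so
\[
V((s,x),(t,y))=\sum_{l=-\infty}^{\lfloor t/2\rfloor}
\psi_{s-2l}(x)\,\phi_{t-2l}(y).
\]
Substitution in \eqref{eq:K} leaves
$-\sum_{l\le0}\psi_{s-2l}(x)\phi_{t-2l}(y)$, which is the required series.
Finally, the factor $e^{(x^2-y^2)/2}$ cancels from the determinants, and
the excluded points form a null set, which does not affect correlation
functions.
\end{proof}

\begin{thebibliography}{BFPS07}
\bibitem[An91]{An91} G.~W. Anderson, \emph{A short proof of Selberg's
generalized beta formula}, Forum Math. \textbf{3} (1991), 415--417.
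\bibitem[As22]{As22} T.~Assiotis, \emph{Exact solution of interacting
particle systems related to random matrices}, arXiv:2210.12450.
\bibitem[Ba01]{Ba01} Yu.~Baryshnikov, \emph{GUEs and queues}, Probab.
Theory Related Fields \textbf{119} (2001), 256--274.
\bibitem[BF08]{BF08} A.~Borodin and P.~L. Ferrari, \emph{Large time
asymptotics of growth models on space-like paths I: PushASEP}, Electron.
J. Probab. \textbf{13} (2008), 1380--1418.
\bibitem[BFPS07]{BFPS07} A.~Borodin, P.~L. Ferrari, M.~Pr\"ahofer and
T.~Sasamoto, \emph{Fluctuation properties of the TASEP with periodic
initial configuration}, J. Stat. Phys. \textbf{129} (2007), 1055--1080.
\bibitem[BFS09]{BFS09} A.~Borodin, P.~L. Ferrari and T.~Sasamoto,
\emph{Two speed TASEP}, J. Stat. Phys. \textbf{137} (2009), 936--977.
\bibitem[BR05]{BR05} A.~Borodin and E.~M. Rains, \emph{Eynard--Mehta
theorem, Schur process, and their Pfaffian analogs}, J. Stat. Phys.
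\textbf{121} (2005), 291--317.
\bibitem[De10]{De10} M.~Defosseux, \emph{Orbit measures, random matrix
theory and interlaced determinantal processes}, Ann. Inst. Henri
Poincar\'e Probab. Stat. \textbf{46} (2010), 209--249; announced in
arXiv:0802.4183.
\bibitem[Di05]{Di05} A.~L. Dixon, \emph{Generalisations of Legendre's
formula $KE'-(K-E)K'=\frac12\pi$}, Proc. London Math. Soc. (2) \textbf{3}
(1905), 206--224.
\bibitem[FN09]{FN09} P.~J. Forrester and E.~Nordenstam, \emph{The
anti-symmetric GUE minor process}, Mosc. Math. J. \textbf{9} (2009),
749--774; arXiv:0804.3293.
\bibitem[FR05]{FR05} P.~J. Forrester and E.~M. Rains,
\emph{Interpretations of some parameter dependent generalizations of
classical matrix ensembles}, Probab. Theory Related Fields \textbf{131}
(2005), 1--61.
\bibitem[Hi26]{Hi26} Z.~Himwich, \emph{Rising GUE eigenvalue process from
a fixed level}, arXiv:2604.27619.
\bibitem[JN06]{JN06} K.~Johansson and E.~Nordenstam, \emph{Eigenvalues of
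GUE minors}, Electron. J. Probab. \textbf{11} (2006), 1342--1371.
\bibitem[Le72]{Le72} N.~N. Lebedev, \emph{Special functions and their
applications}, Dover, New York, 1972.
\bibitem[NF98]{NF98} T.~Nagao and P.~J. Forrester, \emph{Multilevel
dynamical correlation functions for Dyson's Brownian motion model of random
matrices}, Phys. Lett. A \textbf{247} (1998), 42--46.
\bibitem[Ol13]{Ol13} G.~Olshanski, \emph{Projections of orbital measures,
Gelfand--Tsetlin polytopes, and splines}, arXiv:1302.7116.
\bibitem[TW98]{TW98} C.~A. Tracy and H.~Widom, \emph{Correlation
functions, cluster functions, and spacing distributions for random
matrices}, J. Stat. Phys. \textbf{92} (1998), 809--835.
\bibitem[TW04]{TW04} C.~A. Tracy and H.~Widom, \emph{Differential
equations for Dyson processes}, Comm. Math. Phys. \textbf{252} (2004),
7--41.
\end{thebibliography}
\end{document}
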